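# The Stokes resolvent with Neumann-type boundary conditions: the full range of exponents in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stokes resolvent problem with the boundary condition $(\nabla u+\mu(\nabla u)^T)\nu-\phi\nu=0$. In a bounded convex domain in $\mathbb R^d$, the $L^p$ resolvent estimate was known for $|1/p-1/2|<1/d$ and $-1<\mu<\sqrt2-1$. We prove it for all $1<p\le\infty$, in every dimension, for $\mu$ in an explicit interval around $0$. For $d\le3$ we prove it for all $1<p<\infty$ and all $-1<\mu\le1$, including the traction condition $\mu=1$. We also enlarge the range of the gradient and pressure estimates, and obtain resolvent estimates in arbitrary bounded Lipschitz domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. Fix $\mu\in(-1,1]$ and $\theta\in(0,\pi)$, and let $\lambda\ne0$ with $|\arg\lambda|<\theta$. Write
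$$(\nabla u)_{ij}=\partial_ju_i,\qquad \nabla_\mu u=\nabla u+\mu(\nabla u)^T,\qquad V(u,\phi)=\nabla_\mu u-\phi I .$$
Dot products are bilinear. We consider
$$\lambda u-\Delta u+\nabla\phi=f+\operatorname{div}F,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad (V(u,\phi)+F)\nu=0\ \text{ on }\partial\Omega .$$
For $f,F\in L^2$ there is a unique pair $(u,\phi)\in H^1(\Omega)^d\times L^2(\Omega)$ with $\operatorname{div}u=0$ and
$$\lambda\int_\Omega u\cdot\psi+\int_\Omega V(u,\phi):\nabla\psi=\int_\Omega f\cdot\psi-\int_\Omega F:\nabla\psi\qquad(\psi\in H^1(\Omega)^d).\tag{1.1}$$

We always assume $f,F\in L^2\cap L^p$ and $\operatorname{div}f=0$, and we put $D_p=\|f\|_p+|\lambda|^{1/2}\|F\|_p$. We seek the following estimates, with $C=C(\Omega,p,\mu,\theta)$:

- $(R_p)$: $|\lambda|\|u\|_p\le C\|f\|_p$ when $F=0$;
- $(G_p)$: $|\lambda|\|u\|_p+|\lambda|^{1/2}\|\nabla u\|_p\le CD_p$;
- $(P_p)$: $|\lambda|^{1/2}\|\phi\|_p\le CD_p$.

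When $\mu=1$, rigid rotations lie in the kernel of the Stokes operator. In that case resolvent estimates other than $(R_p)$ are asserted only for $|\lambda|\ge1$.

### Previous results

Tolksdorf [T, Theorem 1.1] proved $(G_p)$, and $(P_p)$ if $p\ge2$, in bounded convex domains when
$$-1<\mu<\sqrt2-1,\qquad |1/p-1/2|<1/d .$$
Kunstmann and Tolksdorf [KT] obtained $R$-bounds and an $H^\infty$-calculus in the same range. To my knowledge this range has not been enlarged. In general Lipschitz domains I know only of the $L^2$ theory of the operator [MMW].

For the stationary problem with $\mu=0$ in convex domains, Geng and Shen [GS] proved $W^{1,p}$ estimates for $|1/p-1/2|<1/d+\varepsilon(\Omega)$. Miao and Peng [MP] raised the underlying reverse Hölder exponent to $\frac{d(2+\alpha)}{d-2}+\varepsilon$ for $\alpha<\frac{2(d+1)}{d(d-1)}$. The limiting value of $\frac{d(2+\alpha)}{d-2}$ is $10$ for $d=3$ and $17/3$ for $d=4$, and it tends to $2$ as $d\to\infty$.

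For the Dirichlet condition, Shen [S2] recently proved the resolvent estimate for $1<p\le\infty$ in three-dimensional convex domains, and for $3/2-\varepsilon<p\le\infty$ in three-dimensional Lipschitz domains.

### New results

Define an effective dimension
$$n=n(d,\mu)=\min\Big\{d,\ 3+\frac{2\,(\mu+(d-2)\mu^2)_+}{1+\mu^2}\Big\}.$$
Note that $n(d,0)\le3$ for every $d$.

**Theorem 1.** *Let $\Omega$ be bounded and convex, and let $-1<\mu\le\frac12$.*

*(a) $(R_p)$ holds for all $1<p\le\infty$ with $|1/p-1/2|\le2/n$.*

*(b) $(G_p)$ holds for all $1<p<\infty$ with $|1/p-1/2|\le1/n$.*

*(c) If $\mu=0$ and $d\ge3$, then $(G_p)$ holds for $p_d'<p<p_d$, where $p_d=\max\{10,\frac{6d}{d-2}\}$.*

*In (b) and (c), $(P_p)$ also holds if $p\ge2$.*

**Theorem 2.** *Let $\Omega$ be a bounded Lipschitz domain, and let $-1<\mu\le1$.*

*(a) $(R_p)$ holds for all $2\le p\le\infty$ with $1/2-1/p<3/(2d)$.*

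*(b) $(R_p)$ holds for $1<p<2$ with $1/p-1/2<3/(2d)$, provided that $\Omega$ is convex or $p\ge3/2$. If $d=2$, then $p\ge4/3$ suffices.*

*(c) $(G_p)$ holds for $|1/p-1/2|<1/(2d)$.*

**Corollary.** *In a bounded convex domain, $(R_p)$ holds for every $1<p<\infty$ in each of these cases:*

- *$d\le3$ and $-1<\mu\le1$;*
- *$d=4$ and $-1<\mu\le\frac12$;*
- *$d\ge5$ and $(2d-4)\mu^2\le(1-\mu)^2$, in particular $\mu=0$.*

*In these cases $(R_\infty)$ holds as well if $\mu\le\frac12$.*

Indeed, for $d\ge5$ the stated condition is equivalent to $n\le4$, and it implies $\mu<\frac12$. The table compares some cases in convex domains.

| Estimate | Range in [T], [KT] | Range here |
|---|---|---|
| $(R_p)$, $\mu=0$, $d\ge3$ | $\frac{2d}{d+2}<p<\frac{2d}{d-2}$ | $1<p\le\infty$ |
| $(R_p)$, $\mu=1$, $d\le3$ | only $p=2$ | $1<p<\infty$ |
| $(G_p)$, $\mu=0$, $d=3$ | $6/5<p<6$ | $18/17<p<18$ |
| $(G_p)$, $\mu=0$, $d\ge5$ | shrinks to $\{2\}$ as $d\to\infty$ | $10/9<p<10$ |

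I do not claim that the restricted ranges are sharp. In particular, $(G_p)$ for all $1<p<\infty$ is not proved when $d\ge3$.

There are two main new ingredients. The first is a Morrey estimate for stationary solutions in convex domains (Proposition 5). For $\mu=0$ it gives $C^{1/2}$ regularity in every dimension. The second transfers stationary regularity to the resolvent (Proposition 10), without needing a global $L^2$ bound for the pressure.

## 2. Preliminaries

Constants depend only on $d,\mu,\theta$, the exponents, and the Lipschitz character and diameter of $\Omega$. If $\mu=1$ they may also depend on the Korn constant of $\Omega$. Functions on $\Omega$, including gradients, are extended by zero. We write $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, $\operatorname{avg}$ for a mean value, and $M$ for the Hardy–Littlewood maximal operator.

For a fixed $p\in[2,\infty]$ put
$$\mathcal A_rg(x)=\big(\operatorname{avg}_{B(x,r)}|g|^2\big)^{1/2},\qquad [g]_r=\|\mathcal A_rg\|_{L^p(\mathbb R^d)} .$$
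By Fubini's theorem, $\mathcal A_tg\le C\mathcal A_{2t}(\mathcal A_rg)$ for $r\le t$. Hence
$$[g]_r\le\|g\|_p,\qquad c[g]_t\le[g]_r\le(t/r)^{d/2}[g]_t\qquad(r\le t).\tag{2.1}$$

For a matrix $A$ with symmetric part $S$ and skew part $K$, put
$$W(A)=(A+\mu A^T):\bar A=(1+\mu)|S|^2+(1-\mu)|K|^2 .$$
We use the inequality $|\lambda|a+b\le C|\lambda a+b|$ for $a,b\ge0$. Testing (1.1) with $\bar u$, and using Korn's inequality if $\mu=1$, gives $(G_2)$. If $\mu=1$, $F=0$ and $|\lambda|\le1$, it gives $|\lambda|\|u\|_{H^1}\le C\|f\|_2$. We call these the energy estimates.

For a ball $B$, let $X(B)$ be the space of $\psi\in H^1(\Omega)^d$ that vanish a.e. outside $B$. There are $r_0>0$ and $\Lambda\ge2$ such that the following standard facts hold for $B=B(x,r)$ with $r\le r_0$.

- **(F1)** Korn and Poincaré: $r^{-2}\|\psi\|_2^2+\|\nabla\psi\|_2^2\le C\int_\Omega W(\nabla\psi)$ for $\psi\in X(B)$.
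- **(F2)** $\inf_{a\in\mathbb C}\|v-a\|_{L^2(\Omega\cap B)}\le Cr\|\nabla v\|_{L^2(\Omega\cap\Lambda B)}$. Also $|\Omega\cap B|\ge cr^d$ if $x\in\Omega$.
- **(F3)** If $\bar B$ meets $\partial\Omega$, then $\Lambda B\setminus\bar\Omega$ contains a ball of radius $r$.

We call $(w,\pi)$ a *stationary solution in $B$ with data $(g,F)$* if $w\in H^1(\Omega)^d$, $\operatorname{div}w=0$, $\pi\in L^2(\Omega\cap B)$, and
$$\int_\Omega V(w,\pi):\nabla\psi=\int_\Omega g\cdot\psi-\int_\Omega F:\nabla\psi\qquad(\psi\in X(B)).$$
It is a *null solution* if $g=0$ and $F=0$. The solution of (1.1) is a stationary solution in every ball, with data $(f-\lambda u,F)$.

**Lemma 3.** *Let $B$ have radius $r\le r_0$, and let $(w,\pi)$ be a stationary solution in $\Lambda B$. Put $a=\operatorname{avg}_B\pi$ if $\bar B\subset\Omega$, and $a=0$ otherwise. Then*
$$\|\pi-a\|_{L^2(\Omega\cap B)}\le C\big\||\nabla w|+|F|+r|g|\big\|_{L^2(\Omega\cap\Lambda B)},$$
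*and $(w,\pi-a)$ is a stationary solution in $B$ with the same data.*

*Proof.* By Bogovskiĭ's theorem, a function $k\in L^2$ with mean zero on a ball equals $\operatorname{div}\psi$ for some $\psi\in H^1_0$ of that ball, with $\|\nabla\psi\|_2\le C\|k\|_2$.

If $\bar B\subset\Omega$, apply this in $B$ to $k=\overline{\pi-a}$. If $\bar B$ meets $\partial\Omega$, apply it in $\Lambda B$ to $\bar\pi1_{\Omega\cap B}$, with the mean corrected by a constant on the exterior ball from (F3). In both cases, test with $\psi|_\Omega$. The last assertion is clear. ∎

**Lemma 4.** *Let $(u,\phi)$ be a stationary solution in a ball $B$ of radius $r\le r_0$. Then $u=v+w$, where $w$ is the velocity of a null solution in $B$ and*
$$\|\nabla v\|_2\le C\big\|r|g|+|F|\big\|_{L^2(\Omega\cap B)} .$$

*Proof.* By (F1) and Lax–Milgram there is a solenoidal $v\in X(B)$ that obeys this bound and satisfies $\int\nabla_\mu v:\nabla\psi=\int (g\cdot\psi-F:\nabla\psi)$ for all solenoidal $\psi\in X(B)$.

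With $w=u-v$, the functional $\psi\mapsto\int\nabla_\mu w:\nabla\psi$ vanishes on the kernel of $\operatorname{div}:X(B)\to L^2(\Omega\cap B)$. The range of this map contains all functions with mean zero, by Bogovskiĭ's theorem in $B$. So the range is closed, and the functional has the form $\int\pi\operatorname{div}\psi$. ∎

We consider two properties of null solutions. They are required for all $x\in\mathbb R^d$ and all $r$ below a fixed radius.

- $(RH_q)$: for some fixed $L\ge2$, every null solution in $B(x,Lr)$ satisfies
$$\big(\operatorname{avg}_{B(x,r)}|\nabla w|^q\big)^{1/q}\le C\mathcal A_{Lr}\nabla w(x).$$
- $(M_\kappa)$: every null solution in $B(x,r)$ satisfies
$$\mathcal A_s\nabla w(x)\le C(r/s)^\kappa\mathcal A_r\nabla w(x)\qquad(0<s\le r).$$

By Hölder's inequality, $(RH_q)$ implies $(M_{d/q})$. It suffices to verify either property for real solutions and centres $x\in\Omega$, since a ball that meets $\Omega$ lies in a ball of twice the radius centred in $\Omega$.

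## 3. Null solutions in convex domains

In this section $\Omega$ is smooth and convex, and $-1<\mu\le\frac12$. Null solutions are then smooth up to the boundary by elliptic regularity. The constants do not depend on the smoothness of $\Omega$.

Take a point of $\Omega$ as origin, and put $B_r=B(0,r)$ and $\Omega_r=\Omega\cap B_r$ for $r\le r_0$. The set $\Omega_r$ is convex and contains a ball of radius $cr$. So the scaled Sobolev and trace inequalities hold on it with uniform constants.

For a real null solution $(u,\phi)$ write
$$A=\nabla u=S+K,\quad V=V(u,\phi),\quad W=W(A),\quad m=(|A|^2+\phi^2)^{1/2},\quad H=|\nabla^2u|^2+|\nabla\phi|^2 .$$
Then $|\nabla m|^2\le H$ and $\partial_jV_{\alpha j}=0$, and $V\nu=0$ on the boundary. Repeated indices are summed.

### 3.1. Two integral identities

As in [T] and [GS], we apply Grisvard's identity [Gr] to the rows of $V$. Put
$$J_j=V_{\alpha i}\partial_iV_{\alpha j}=\partial_i(V^TV)_{ij},\qquad Q=\operatorname{div}J=\partial_jV_{\alpha i}\,\partial_iV_{\alpha j}.$$
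Each row $v$ of $V$ is tangent to $\partial\Omega$. Differentiating $v\cdot\nu=0$ along $v$ gives $\nu\cdot(v\cdot\nabla)v=-v\cdot(v\cdot\nabla)\nu$, which is nonpositive by convexity. Hence $J\cdot\nu\le0$.

Let $T_{\alpha ij}=\partial_i\partial_ju_\alpha$ and $\tau=T_{\alpha ij}T_{i\alpha j}$. From $T_{\alpha\alpha j}=0$ and $T_{\alpha ii}=\partial_\alpha\phi$ we get
$$Q=|T|^2+(2\mu+\mu^2)\tau+(1-2\mu)|\nabla\phi|^2 .$$
We have $\tau\le|T|^2$. We also have $\tau\ge-\frac12|T|^2$, because
$$0\le\sum_{\alpha,i,j}(T_{\alpha ij}+T_{ij\alpha}+T_{j\alpha i})^2=3|T|^2+6\tau .$$
Since $-1<2\mu+\mu^2\le\frac54$ and $|\nabla\phi|^2\le d|T|^2$, it follows that $Q\ge cH$.

Let $\chi\ge0$ be smooth on $\bar\Omega$, with support in the ball where $(u,\phi)$ is a null solution. Two integrations by parts give
$$c\int_\Omega\chi H\le\int_\Omega\chi Q\le-\int_\Omega\nabla\chi\cdot J=\int_\Omega\nabla^2\chi:V^TV .\tag{3.1}$$
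In particular,
$$\int_{\Omega_r}H\le Cr^{-2}\int_{\Omega_{2r}}m^2 .\tag{3.2}$$

The second identity is of Rellich–Pohozaev type. The tensor $E=A^TV-\frac12WI$ satisfies $\partial_kE_{jk}=0$, and $E\nu=-\frac12W\nu$ on the boundary. Therefore
$$\int_\Omega\nabla^2\chi:E=-\frac12\int_{\partial\Omega}W\partial_\nu\chi .$$

We subtract $2(1+\mu)$ times this identity from the right side of (3.1). Since $V-(1+\mu)A=-2\mu K-\phi I$ and $K$ is skew, completing the square gives
$$\Sigma:=V^TV-(1+\mu)(E+E^T)=\big(\phi^2+(1+\mu)W\big)I+4\mu^2K^TK-(1+\mu)^2A^TA .$$
All products of $\phi$ with $\nabla u$ have cancelled. We obtain the key inequality
$$c\int_\Omega\chi H\le\int_\Omega\nabla^2\chi:\Sigma-(1+\mu)\int_{\partial\Omega}W\partial_\nu\chi .\tag{3.3}$$

For a unit vector $e$ and $t\ge0$, put $\mathcal P_t=\operatorname{tr}\Sigma-t\,\Sigma e\cdot e$. Discard the term $t(1+\mu)^2|Ae|^2$ and use $|Ke|^2\le\frac12|K|^2$. This gives
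$$\begin{aligned}\mathcal P_t\ge{}&(d-t)\phi^2+(d-1-t)(1+\mu)^2|S|^2\\&+\big[(d-1-t)(1+\mu^2)-2\mu-2(d-2)\mu^2\big]|K|^2 .\end{aligned}$$
By the definition of $n$, we conclude:
$$\text{if } n<d,\ \text{ then }\ \mathcal P_t\ge0\ \text{ for }\ 0\le t\le d+2-n.\tag{3.4}$$

### 3.2. The Morrey estimate

**Proposition 5.** *Let $d\ge3$. There is $\kappa=\kappa(d,\mu)\in(0,\frac{n-2}2)$ such that every null solution in $B_r$, $r\le r_0$, satisfies*
$$\int_{\Omega_s}m^2\le C(s/r)^{d-2\kappa}\int_{\Omega_r}m^2\qquad(0<s\le r).$$

*Proof.* Let $b=d+2-n+\varepsilon$, with $0<\varepsilon\le\frac12$ to be chosen, and let $\kappa=(d-b)/2$. Since $3\le n\le d$, we have $2<b\le d-\frac12$. Moreover
$$(b-2)\mathcal P_t\ge-C\varepsilon m^2\qquad(0\le t\le b),\tag{3.5}$$
with $C=C(d,\mu)$. If $n<d$ this follows from (3.4). If $n=d$ it holds because $b-2=\varepsilon$.

*Step 1: a weighted inequality.* Let $0<s\le\rho\le r/4$ and $\zeta=(s^2+|x|^2)^{1/2}$. Then
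$$\nabla\zeta^{2-b}=-(b-2)\zeta^{-b}x,\qquad \nabla^2\zeta^{2-b}:\Sigma=-(b-2)\zeta^{-b}\mathcal P_t,$$
where $e=x/|x|$ and $t=b|x|^2/\zeta^2\in[0,b]$.

Let $\eta\in C_c^\infty(B_{2\rho})$ be a standard cutoff equal to $1$ on $B_\rho$. Note that $x\cdot\nu\ge0$ by convexity. Put
$$I_0=\int_\Omega\eta\zeta^{-b}m^2,\qquad I_1=\int_\Omega\eta\zeta^{2-b}H,$$
$$Z=\int_{\partial\Omega\cap B_\rho}\zeta^{-b}(x\cdot\nu)m^2+\rho^{-b}\int_{\Omega_{4\rho}}m^2 .$$
In the next two computations, the error terms supported in $B_{2\rho}\setminus B_\rho$ are bounded by
$$C\rho^{-b}\int_{\Omega_{2\rho}}m^2+C\rho^{1-b}\int_{\partial\Omega\cap B_{2\rho}}m^2 .$$
This is at most $CZ$, by the trace inequality and (3.2).

First take $\chi=\eta\zeta^{2-b}$ in (3.3). By (3.5),
$$I_1\le C(d,\mu)\,\varepsilon I_0+CZ .$$
Next apply the divergence theorem to $\eta m^2\zeta^{-b}x$. Since $\operatorname{div}(\zeta^{-b}x)\ge(d-b)\zeta^{-b}\ge\frac12\zeta^{-b}$, we get
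$$\tfrac12I_0\le2\sqrt{I_0I_1}+CZ,\qquad\text{hence}\qquad I_0\le16I_1+CZ .$$
For $\varepsilon=\varepsilon(d,\mu)$ small, these two inequalities give
$$I_0\le CZ .\tag{3.6}$$

*Step 2: the boundary term is small at all but boundedly many scales.* For $j\ge0$ put
$$t_j=2^{-j}r,\qquad e_j=t_j^{-b}\int_{\Omega_{t_j}}m^2,\qquad \alpha_j=t_j^{-d}\int_{\partial\Omega\cap B_{t_j}}x\cdot\nu .$$
Since $x\cdot\nu\ge0$, Gauss's solid angle formula gives
$$\sum_j\alpha_j\le2\int_{\partial\Omega}\frac{x\cdot\nu}{|x|^d}=2|\mathbb S^{d-1}| .\tag{3.7}$$

On $\partial\Omega\cap B_{t_j}$ we have $0\le x\cdot\nu\le t_j$. So the $L^{d-1}$ norm of $x\cdot\nu$ there is at most $t_j^2\alpha_j^{1/(d-1)}$. Hölder's inequality, the trace embedding $H^1(\Omega_{t_j})\subset L^{2(d-1)/(d-2)}(\partial\Omega_{t_j})$ and (3.2) give, for $j\ge1$,
$$t_j^{-b}\int_{\partial\Omega\cap B_{t_j}}(x\cdot\nu)m^2\le C\alpha_j^{1/(d-1)}e_{j-1}.$$

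For $2\le l\le k$, use (3.6) with $\rho=t_l$ and $s=t_k$. On $B_{t_l}$ the weight $\zeta^{-b}$ is comparable to $\sum_{j=l}^kt_j^{-b}1_{B_{t_j}}$. Thus
$$\sum_{j=l}^ke_j\le C_1e_{l-2}+C_1\sum_{j=l}^k\alpha_j^{1/(d-1)}e_{j-1}.\tag{3.8}$$

Call an index $j\ge1$ *good* if $j\ge2$ and $C_1\alpha_j^{1/(d-1)}\le1$, and *bad* otherwise. By (3.7) the number of bad indices is bounded by a constant, and so is the number of maximal runs of good indices.

If $l,\dots,k$ are all good, then (3.8) telescopes to $e_k\le C_1e_{l-2}+e_{l-1}$. At every index, $e_j\le2^be_{j-1}$. So $\max_{j\le k}e_j$ grows by a bounded factor over each good run and at each bad index. Hence $\sup_je_j\le Ce_0$, which is the assertion. ∎

### 3.3. Higher integrability

**Proposition 6.** *If $d=2$, then $(RH_q)$ holds for all $q<\infty$. If $d\ge3$, then $(M_\kappa)$ and $(RH_{2+2/\kappa})$ hold with $\kappa$ from Proposition 5. If $d\ge3$ and $\mu=0$, then $(RH_{p_d})$ also holds.*

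*Proof.* By Lemma 3 it suffices to prove these properties with $m$ in place of $|\nabla w|$. Then $(M_\kappa)$ is Proposition 5, and the case $d=2$ follows from (3.2) and Sobolev's inequality.

Let $d\ge3$. Call $\sigma$ *admissible* if $(RH_\sigma)$ holds for $m$. Suppose that $\sigma\ge2$ is admissible and that null solutions satisfy
$$\int_{\Omega_r}|\nabla m^{\sigma/2}|^2\le Cr^{-2}\int_{\Omega_{2r}}m^\sigma .\tag{3.9}$$
We claim that $\sigma d/(d-2)$ and $\sigma+2/\kappa$ are then admissible.

Rescale so that $r=1$ and $\int_{\Omega_{4L}}m^2=1$. Then $G=m^{\sigma/2}$ satisfies $\|G\|_{H^1(\Omega_2)}\le C$, and Sobolev's inequality gives the first exponent.

For the second we use Hedberg's argument [H]. Put $\mathcal M=1+M(|\nabla G|1_{\Omega_2})$, and let $y\in\Omega_1$ and $0<s\le1$. Integrating along segments from $y$ gives
$$\operatorname{avg}_{\Omega\cap B(y,s)}|G-G(y)|\le Cs\,\mathcal M(y).$$
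By Proposition 5, centred at $y$, we have $m\le Cs^{-\kappa}$ on at least half of $\Omega\cap B(y,s)$. Hence
$$G(y)\le Cs\,\mathcal M(y)+Cs^{-\kappa\sigma/2}.$$
The choice $s=\mathcal M(y)^{-1/(1+\kappa\sigma/2)}$ gives $m^{\sigma+2/\kappa}\le C\mathcal M^2$ on $\Omega_1$. The maximal theorem proves the claim.

By (3.2) the claim applies to $\sigma=2$. So $2+2/\kappa$ is admissible.

Now let $\mu=0$. Then $n=3$ and $\kappa<\frac12$, so $6$ is admissible. It remains to prove (3.9) for $\sigma=6$. Following an idea of [MP] we test with a power weight, but we use $m$ where they use $|V|$.

For $\mu=0$ we have $Q=H$ and $J=m\nabla m-A\nabla\phi$. With a cutoff $\eta$, the choice $\chi=\eta^2m^4$ in (3.1) gives
$$\int_\Omega\eta^2m^4\big(H+4|\nabla m|^2-4|\nabla\phi||\nabla m|\big)\le C\int_\Omega\eta|\nabla\eta|\,m^5H^{1/2}.$$
The bracket is at least $H-|\nabla\phi|^2\ge H/(d+1)$. So $\int\eta^2m^4H\le C\int|\nabla\eta|^2m^6$, which implies (3.9). By the claim, $10$ and $6d/(d-2)$ are admissible. ∎

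## 4. Null solutions in Lipschitz domains

In Sections 4–6, $\Omega$ is any bounded Lipschitz domain and $-1<\mu\le1$. The next proof adapts Savaré's difference quotient method [Sa].

**Proposition 7.** *$(RH_q)$ holds for $2<q<2d/(d-1)$.*

*Proof.* Take $L=4\Lambda$ and rescale so that the ball is $B_1$. Let $\mathcal N=\|\nabla w\|_{L^2(B_L)}$. By Lemma 3 we may assume $\|\pi\|_{L^2(\Omega\cap B_4)}\le C\mathcal N$.

There is an open cone $\mathcal C$ of fixed aperture such that $y+z\in\Omega$ whenever $y\in\Omega\cap B_4$, $z\in\mathcal C$ and $|z|\le1$. For such $z$ put $v=w(\cdot+z)-w$. On $\Omega\cap B_3$ this field is solenoidal and has $L^2$ norm at most $|z|\mathcal N$.

Let $\eta\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Testing with $\eta^2v$ gives
$$\Big|\int_\Omega\eta^2\nabla_\mu w:\nabla v\Big|\le C|z|\mathcal N^2 .$$
Since $W\ge0$, a change of variables gives
$$\int_\Omega\eta^2W(\nabla w(\cdot+z))\le\int_\Omega\eta(\cdot-z)^2W(\nabla w)\le\int_\Omega\eta^2W(\nabla w)+C|z|\mathcal N^2 .$$
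Now use $W(\nabla v)=W(\nabla w(\cdot+z))-W(\nabla w)-2\nabla_\mu w:\nabla v$, and apply (F1) to $\eta v$. We obtain
$$\|\nabla w(\cdot+z)-\nabla w\|_{L^2(\Omega\cap B_2)}\le C|z|^{1/2}\mathcal N .$$

Let $T_jg(y)$ be the mean of $g(y+z)$ over $z\in\mathcal C$ with $|z|<2^{-j}$. These operators commute, so $T_{j+1}^2-T_j^2=(T_{j+1}+T_j)(T_{j+1}-T_j)$. By Young's convolution inequality,
$$\|(T_{j+1}^2-T_j^2)\nabla w\|_{L^q(\Omega\cap B_1)}\le C\,2^{jd(1/2-1/q)}\,2^{-j/2}\mathcal N .$$
This is summable over $j\ge0$ when $q<2d/(d-1)$. Finally, $\|T_0^2\nabla w\|_{L^q(B_1)}\le C\mathcal N$ and $T_j^2\nabla w\to\nabla w$ in $L^2$. ∎

## 5. The resolvent at the scale $|\lambda|^{-1/2}$

We first control a harmonic function by its values in a thin boundary layer. What matters is that the exponent of $\rho/h$ below is less than $1$.

**Lemma 8.** *There is $\beta\in(0,1)$ with the following property. Let $\phi\in L^2(\Omega)$ be harmonic, $0<h\le\rho\le r_0$, $2\le p\le\infty$, and $\omega=\rho/(\rho+\delta)$. Then*
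$$[\omega\phi]_\rho\le C(\rho/h)^{1-\beta/2}\,[\phi1_{\{\delta<h\}}]_\rho .$$

*Proof.* For bounded $k\ge0$, let $\mathcal Gk\in H^1_0(\Omega)$ solve $-\Delta\mathcal Gk=k$. This function is nonnegative and continuous on $\bar\Omega$. The sub-mean-value inequality and the boundary Hölder estimate [GT, Theorem 8.27] give $\beta\in(0,1)$ such that
$$\mathcal Gk(y)\le C\Big(\frac{\delta(y)}t\Big)^\beta\Big(\operatorname{avg}_{B(y,t)}\mathcal Gk+t^2\sup_{B(y,t)}k\Big)\qquad(y\in\Omega,\ t\ge\delta(y)).\tag{5.1}$$
Large $t$ is allowed because $\Omega$ is bounded.

The function $\Theta_t=\mathcal G1_{\{\delta<t\}}$ attains its maximum at a point where $\delta\le t$. Apply (5.1) there with a large multiple of $t$, and absorb the first term. This gives $\Theta_t\le Ct^2$. A second use of (5.1) gives $\Theta_t\le Ct^{2-\beta}\delta^\beta$. Since $\omega^2\le4\sum_{j\ge0}4^{-j}1_{\{\delta<2^j\rho\}}$, it follows that
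$$\mathcal G(\omega^2)\le C\rho^{2-\beta}\delta^\beta .\tag{5.2}$$

For $x\in\mathbb R^d$ put $k_x=\omega^21_{B(x,\rho)}/|B(x,\rho)|$ and $\Gamma_x=\mathcal Gk_x$. Let $a=\mathcal A_\rho(\phi1_{\{\delta<h\}})$. Choose $\xi\in C_c^\infty(\Omega)$ with $\xi=1$ where $\delta\ge h/2$, and $|\nabla^j\xi|\le Ch^{-j}$ for $j\le2$. Since $\Delta|\phi|^2=2|\nabla\phi|^2$, Cauchy's inequality gives
$$\Delta(\xi^2|\phi|^2)\ge-Ch^{-2}|\phi|^21_{\{\delta<h\}} .$$
Therefore
$$\mathcal A_\rho(\omega\phi)(x)^2\le a(x)^2+\int k_x\xi^2|\phi|^2\le a(x)^2+Ch^{-2}\int_{\{\delta<h\}}\Gamma_x|\phi|^2 .$$

If $\delta(y)<h$ and $|z-y|<\rho$, then (5.1) gives $\Gamma_x(y)\le C(h/\rho)^\beta\rho^2\mathcal K(x,z)$, where
$$\mathcal K(x,z)=1_{\{\delta(z)<2\rho\}}\,\rho^{-2}\operatorname{avg}_{B(z,2\rho)}\Gamma_x+\rho^{-d}1_{\{|x-z|<3\rho\}} .$$
Averaging over $z\in B(y,\rho)$ and using Fubini's theorem, we get
$$\mathcal A_\rho(\omega\phi)(x)^2\le a(x)^2+C(\rho/h)^{2-\beta}\int\mathcal K(x,z)\,a(z)^2\,dz .$$

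Since $\int\Gamma_x\,dx=\mathcal G(\omega^2)$, the bound (5.2) gives $\int\mathcal K(x,z)\,dx\le C$. By the symmetry of $\mathcal G$,
$$\int\mathcal K(x,z)\,dz\le C+\rho^{-2}\int_{\{\delta<4\rho\}}\Gamma_x=C+\rho^{-2}\int k_x\Theta_{4\rho}\le C .$$
Schur's test on $L^{p/2}$ completes the proof. ∎

Put $R=|\lambda|^{-1/2}$. We localize at a large multiple of $R$, as in the Masuda–Stewart method used for the Dirichlet problem in [AGH] and [S2].

**Proposition 9.** *Let $2\le p\le\infty$, with $F=0$ if $p=\infty$. There is $R_0>0$ such that, for $R\le R_0$, the solution of (1.1) satisfies*
$$R^{-1}[u]_R+[\nabla u]_R\le CRD_p .$$

*Proof.* Testing (1.1) with gradients of functions in $C_c^\infty(\Omega)$ gives $\Delta\phi=\operatorname{div}\operatorname{div}F$. Let $\phi_0=\Delta^{-1}\operatorname{div}\operatorname{div}F$ on $\mathbb R^d$. The Riesz transform bounds give $\|\phi_0\|_p\le C\|F\|_p$. Replacing $(\phi,F)$ by $(\phi-\phi_0,F-\phi_0I)$, we may assume that $\phi$ is harmonic.

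Let $\rho=NR$. We will fix $N\ge1$ at the end and take $R_0=r_0/(2N)$. Until then, constants are independent of $N$. Put
$$Y=R^{-1}[u]_\rho+[\nabla u]_\rho .$$
This is finite because $u\in H^1(\Omega)$.

*Step 1: the pressure.* Let $U=|\nabla u|+|F|+R|f-\lambda u|$. Lemma 3, on the balls $B(z,2R)$ with $\delta(z)<2R$, gives
$$\mathcal A_R(\phi1_{\{\delta<R\}})\le C\mathcal A_{2\Lambda R}U\quad\text{on }\mathbb R^d .$$
Squaring and averaging over balls of radius $2\rho$ yields $\mathcal A_\rho(\phi1_{\{\delta<R\}})\le C\mathcal A_{4\Lambda\rho}U$. By (2.1) and Lemma 8 with $h=R$,
$$[\omega\phi]_\rho\le CN^{1-\beta/2}(Y+RD_p).$$

Let $a_x=\phi(x)$ if $x\in\Omega$ and $\delta(x)>4\rho$, and let $a_x=0$ otherwise. Put $\Pi(x)=\mathcal A_{2\rho}(\phi-a_x)(x)$. In the first case, the gradient estimate for harmonic functions gives
$$\Pi(x)\le C\frac{\rho}{\delta(x)}\operatorname{avg}_{B(x,\delta(x))}|\phi|\le CM\big(\mathcal A_\rho(\omega\phi)\big)(x).$$
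In the second case $\Pi(x)\le7\mathcal A_{2\rho}(\omega\phi)(x)$. Hence
$$\|\Pi\|_p\le CN^{1-\beta/2}(Y+RD_p).\tag{5.3}$$

*Step 2: the local energy estimate.* Let $\eta\in C_c^\infty(B(x,2\rho))$ be a standard cutoff equal to $1$ on $B(x,\rho)$. Test (1.1) with $\eta^2\bar u$. In doing so we may replace $\phi$ by $\phi-a_x$. Apply (F1) to $\eta u$. With all norms taken in $L^2(\Omega\cap B(x,2\rho))$, we get
$$\begin{aligned}R^{-2}\|\eta u\|^2+\|\eta\nabla u\|^2\le{}&C\Big(\|f\|+\rho^{-1}\big(\|\nabla u\|+\|\phi-a_x\|+\|F\|\big)\Big)\|\eta u\|\\&+C\|F\|\|\eta\nabla u\|+C\rho^{-2}\|u\|^2 .\end{aligned}$$
By Young's inequality,
$$R^{-1}\|\eta u\|+\|\eta\nabla u\|\le C\big(R\|f\|+\|F\|\big)+\frac CN\big(R^{-1}\|u\|+\|\nabla u\|+\|\phi-a_x\|\big).$$
Divide by $\rho^{d/2}$ and take the $L^p$ norm in $x$. By (2.1) and (5.3),
$$Y\le CRD_p+CN^{-\beta/2}Y .$$
Fix $N$ so large that the last term is absorbed. Then use (2.1) to pass from the scale $\rho$ to the scale $R$. ∎

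## 6. From stationary regularity to resolvent estimates

**Proposition 10.** *Assume $(RH_q)$ and $(M_\kappa)$, where $q>2$ and $\kappa>0$.*

*(i) Let $2\le p\le\infty$, with $F=0$ if $p=\infty$. If $\kappa(1-q/p)<1$, then $|\lambda|\|u\|_p\le CD_p$.*

*(ii) $(G_p)$ holds for $2\le p<q$.*

*Besides the usual quantities, the constants depend only on those in the two hypotheses.*

*Proof.* Let $g=f-\lambda u$. Let $h=\min\{R,r_1\}$, where $r_1\le R_0$ is a fixed radius small enough for all local estimates below. We have
$$[u]_h+h[\nabla u]_h\le CR^2D_p .\tag{6.1}$$
If $R\le r_1$, this is Proposition 9. If $R>r_1$, it follows from the energy estimates and $[\,\cdot\,]_{r_1}\le C\|\cdot\|_2$. In the same way,
$$[\nabla u]_h\le CRD_p\qquad\text{if }\mu<1\text{ or }|\lambda|\ge1.\tag{6.2}$$

*Proof of (i).* We use a Campanato iteration. Let $\gamma=\kappa(1-q/p)_+<1$, $0<\vartheta\le\frac12$ and $r\le h$. For a null solution in $B(x,2Lr)$, property $(RH_q)$ bounds $\mathcal A_{\vartheta r}\nabla w$ in $L^q(B(x,r))$, and $(M_\kappa)$ bounds it in $L^\infty(B(x,r))$. By Hölder's inequality,
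$$\big(\operatorname{avg}_{B(x,r)}(\mathcal A_{\vartheta r}\nabla w)^p\big)^{1/p}\le C\vartheta^{-\gamma}\mathcal A_{2Lr}\nabla w(x),$$
with a supremum on the left if $p=\infty$. Decomposing $u$ in $B(x,2Lr)$ by Lemma 4, we get
$$\big(\operatorname{avg}_{B(x,r)}(\mathcal A_{\vartheta r}\nabla u)^p\big)^{1/p}\le C\vartheta^{-\gamma}\mathcal A_{2Lr}\nabla u(x)+C_\vartheta\,\mathcal A_{2Lr}(r|g|+|F|)(x).$$
Taking the $L^p$ norm in $x$ gives
$$[\nabla u]_{\vartheta r}\le C\vartheta^{-\gamma}[\nabla u]_r+C_\vartheta\big(r|\lambda|[u]_r+r\|f\|_p+\|F\|_p\big).$$

Fix $\vartheta$ with $C\vartheta^{1-\gamma}\le\frac12$. Put $h_j=\vartheta^jh$, $y_j=[u]_{h_j}$ and $z_j=h_j[\nabla u]_{h_j}$. Since $h\le R$,
$$z_{j+1}\le\tfrac12z_j+C\vartheta^j(y_j+R^2D_p).$$
Summing, we obtain
$$\sum_{j\le k}z_j\le2z_0+CR^2D_p+C\sum_{j<k}\vartheta^jy_j .\tag{6.3}$$

For $x\in\Omega$, let $u_j(x)$ be the mean of $u$ over $\Omega\cap B(x,h_j)$. By (F2) and (2.1),
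$$\|u_0\|_p\le Cy_0,\qquad\|u_{j+1}-u_j\|_p\le Cz_j,\qquad y_k\le C(\|u_k\|_p+z_k).$$
To see the last inequality, suppose that $B(x,h_k)$ meets $\Omega$. Then (F2) gives $\mathcal A_{h_k}u(x)\le C|u_k(x')|+Ch_k\mathcal A_{3\Lambda h_k}\nabla u(x)$ for all $x'\in\Omega\cap B(x,2h_k)$. Average over this set, which has measure at least $ch_k^d$.

Together with (6.1) and (6.3), these inequalities give
$$y_k\le CR^2D_p+C\sum_{j<k}\vartheta^jy_j .$$
The discrete Gronwall lemma yields $\sup_ky_k\le CR^2D_p$. Since $\mathcal A_{h_k}u\to|u|$ a.e., (i) follows.

*Proof of (ii).* The case $p=2$ is the energy estimate. For $2<p<q$ we use Shen's real-variable theorem ([S1]; see also [GS, Theorem 3.2]). Letting the base cube exhaust $\mathbb R^d$, it takes the following form.

> Let $G\in L^2(\mathbb R^d)$ and $k\in L^p(\mathbb R^d)$ be nonnegative. Suppose that on every ball $B$ one has $G\le G_B'+G_B''$, where $G_B',G_B''\ge0$ and
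> $$\operatorname{avg}_B(G_B')^2\le C\operatorname{avg}_{LB}k^2,\qquad\big(\operatorname{avg}_B(G_B'')^q\big)^{2/q}\le C\operatorname{avg}_{LB}(G^2+k^2).$$
> Then $\|G\|_p\le C'\|k\|_p$.

Take $G=|\nabla u|$ and $k=h|g|+|F|+\mathcal A_h\nabla u$. By (i) and (6.2), $\|k\|_p\le CRD_p$.

If $B$ has radius at most $h$, apply Lemma 4 in $LB$ and take $G_B'=|\nabla v|$ and $G_B''=|\nabla w|$. The hypotheses follow from that lemma and $(RH_q)$. If $B$ has radius $r>h$, take $G_B'=G$ and $G_B''=0$, and use $\mathcal A_rG\le C\mathcal A_{2r}(\mathcal A_hG)$.

Thus $\|\nabla u\|_p\le CRD_p$. Together with (i), this is $(G_p)$. ∎

## 7. Proofs of the theorems

**Theorem 2 for $p\ge2$.** By Proposition 7, we may apply Proposition 10 with any $2<q<2d/(d-1)$ and $\kappa=d/q$. The condition in (i) becomes $d/q-d/p<1$. It can be met whenever $1/2-1/p<3/(2d)$. Part (ii) gives $(G_p)$ for $2\le p<2d/(d-1)$.

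**Theorem 1 for $p\ge2$.** Suppose first that $\Omega$ is smooth. If $d=2$, apply Propositions 6 and 10 with $q$ arbitrarily large and $\kappa=2/q$.

If $d\ge3$, take $\kappa$ from Proposition 5 and $q=2+2/\kappa$. Since $2\kappa+2<n$, we have $q>2n/(n-2)$, which gives (b). Moreover
$$\kappa\Big(1-\frac qp\Big)=(2\kappa+2)\Big(\frac12-\frac1p\Big)-1<1\qquad\text{whenever }\ \frac12-\frac1p\le\frac2n ,$$
which gives (a). For (c), take $q=p_d$.

A general bounded convex $\Omega$ is the increasing union of smooth convex domains $\Omega^{(k)}$ that all contain a fixed ball (see [T, Section 4]). Their Lipschitz characters are uniformly controlled. So the estimates hold with uniform constants for the solutions $u^{(k)}$ on $\Omega^{(k)}$ with the restricted data.

By the energy estimate, the zero extensions of $u^{(k)}$ and $\nabla u^{(k)}$ converge weakly in $L^2(\Omega)$ along a subsequence. The limits are a solenoidal field in $H^1(\Omega)^d$ and its gradient. This field satisfies (1.1) for all solenoidal $\psi\in H^1(\Omega)^d$, so it equals $u$. The estimates pass to the limit by lower semicontinuity.

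**The pressure.** Let $\Omega$ be convex and $2\le p<\infty$. For $k\in C_c^\infty(\Omega)$, let $z\in H^1_0(\Omega)$ solve $-\Delta z=k$. Then $z\in H^2(\Omega)$, and $\|\nabla^2z\|_{p'}\le C\|k\|_{p'}$ by the theorem of Adolfsson and Fromm [A, F].

Test (1.1) with $\nabla z$. Since $u$ and $f$ are solenoidal,
$$\int_\Omega\phi\,k=-\int_\Omega(\nabla_\mu u+F):\nabla^2z .$$
Thus $\|\phi\|_p\le C(\|\nabla u\|_p+\|F\|_p)$, and $(G_p)$ implies $(P_p)$.

**Exponents $p<2$.** Let $\mathbb Q=I-\nabla\Delta_D^{-1}\operatorname{div}$ be the orthogonal projection onto solenoidal fields, where $\Delta_D$ is the Dirichlet Laplacian. It is bounded on $L^s$ whenever $\Delta_D:W_0^{1,s}\to W^{-1,s}$ is invertible. This holds for all $1<s<\infty$ in convex domains [F]. In Lipschitz domains it holds for $2\le s\le3$, and for $2\le s\le4$ if $d=2$ [JK, Theorem 0.5]. So $\mathbb Q$ is bounded on $L^{p'}$ in every case of Theorems 1 and 2 with $p<2$.

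Given $\tilde f,\tilde F\in L^{p'}$, let $\tilde u$ solve (1.1) with data $(\mathbb Q\tilde f,\tilde F)$. The bilinear form is symmetric, so
$$\int_\Omega(\tilde f\cdot u-\tilde F:\nabla u)=\int_\Omega(f\cdot\tilde u-F:\nabla\tilde u).$$
Hence $(R_{p'})$ implies $(R_p)$, and $(G_{p'})$ implies $(G_p)$. This completes the proofs of Theorems 1 and 2. ∎

**Remark.** Proposition 10(i) allows $\tilde F\ne0$. So whenever the theorems assert $(R_p)$ with $p<2$, the last identity also gives $|\lambda|^{1/2}\|\nabla u\|_p\le C\|f\|_p$ for $F=0$. In particular, for $\mu=0$ and $F=0$,
$$|\lambda|\|u\|_p+|\lambda|^{1/2}\|\nabla u\|_p\le C\|f\|_p\qquad(1<p<10)$$
in every bounded convex domain of every dimension.
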